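# A short proof of the existence of invariant measures for the stochastic damped KdV equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekren, Kukavica and Ziane proved that the damped KdV equation on $\mathbb R$ with additive noise has an invariant measure on $H^1(\mathbb R)$. We derive their theorem from one Lyapunov inequality and one pathwise Gronwall inequality in a weighted $L^2$ norm. No asymptotic compactness is needed, and the deterministic force may be any element of $H^1(\mathbb R)$.

## 1. Introduction

Consider the equation

$$du+(u_{xxx}+uu_x+\lambda u)\,dt=f\,dt+\Phi\,dW,\qquad x\in\mathbb R, \tag{1}$$

where $W$ is a cylindrical Wiener process on $L^2=L^2(\mathbb R)$. Let $P_t(g,\cdot)$ be the law at time $t$ of the solution with initial value $g\in H^1=H^1(\mathbb R)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$.

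**Theorem.** *Let $\lambda>0$ and $f\in H^1$, and let $\Phi$ be Hilbert–Schmidt from $L^2$ to $H^3$. Then there is a Borel probability measure $\mu$ on $H^1$ such that*

$$\int P_t(g,\cdot)\,\mu(dg)=\mu\qquad\text{for all }t\ge0.$$

*It satisfies $\int(\|g_x\|^2+\|g\|^4)\,\mu(dg)<\infty$.*

### Previous results

Ekren, Kukavica and Ziane [EKZ, Theorem 3.1] proved the existence of $\mu$ for every $\lambda>0$ under stronger hypotheses. They assume that $\Phi$ is Hilbert–Schmidt into $H^\sigma$ for some $\sigma>3$, that $f\in H^3$, and that $(\cdot,f)$ is continuous on $L^2_{\rm loc}$. The last condition means that $f$ has compact support. Theirs is the only proof for the line that I know of.

On the torus, Glatt-Holtz, Martinez and Richards [GMR] constructed invariant measures in $H^m$, $m\ge2$. Tawri, Temam and Yang [TTY] did so in $H^2$ of the torus for Lévy noise and large damping.

### What is new

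The main contribution is a simpler proof. Its key step is Lemma 3, an explicit estimate for the difference of two solutions in the norm

$$|g|_*=\Big(\int_{\mathbb R}\frac{g(x)^2}{1+x^2}\,dx\Big)^{1/2}.$$

Bounded subsets of $H^1$ are relatively compact in this norm. Moreover, the error term in Lemma 3 is exactly the time integral controlled by the Lyapunov inequality. A single moment bound therefore gives both the tightness and the continuity needed in the Krylov–Bogoliubov argument.

| Step in [EKZ] | Replacement here |
|---|---|
| All $L^2$ moments, second and fourth $H^1$ moments, and bounds on suprema in time | One time-integrated bound (Lemma 2) |
| Feller property, by iterated stopping times and the law of large numbers | One Gronwall inequality (Lemma 3) |
| Tightness in the $H^1$ norm, by the Aldous criterion, a limiting martingale problem and two energy-equation arguments | Not needed |

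The proof also removes the support condition on $f$ and lowers its regularity to $H^1$. It neither uses nor reproves the norm-topology lemmas of [EKZ].

### Credit for the ingredients

Running the Krylov–Bogoliubov argument in a weak topology is an idea of Maslowski and Seidler [MS]. It is used, for example, in [BMO, BFZ, TTY]. Weighted topologies serve a similar purpose in [EH]. We prove the version we need directly.

Lyapunov functions built from the KdV conservation laws are standard [dBD, EKZ, GMR]. The commutator bound in Lemma 2 is of Friedrichs type, and identity (7) is Kato's [K]. Weak continuity of the deterministic KdV flow is known, either by compactness and uniqueness or from well-posedness in a rougher space; see [CK]. Lemma 3 needs neither argument.

## 2. Setting

Write $B(t)=\Phi W(t)=\sum_i\beta_i(t)\phi_i$. Here the $\beta_i$ are independent Brownian motions and $\sum_i\|\phi_i\|_{H^3}^2<\infty$. Constants $C$ depend only on $\lambda$, $f$ and $\Phi$.

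A *solution* is an adapted process with continuous $H^1$ paths that satisfies the time-integrated form of (1) in $H^{-2}$. By variation of constants, this is the same as a mild solution with continuous $H^1$ paths, as in [EKZ]. We call a solution $u$ *regular* if, almost surely,

$$A_u(t):=\int_0^t\|u_x(s)\|_{L^\infty}\,ds<\infty\qquad\text{for all }t.$$

The semigroup is defined by the usual well-posedness statement.

**Proposition 1.** *For each $u_0\in H^1$ there is a unique solution with $u(0)=u_0$, and it is regular. The kernels $P_t$ form a Markov semigroup on $H^1$.*

This is the Cauchy theory of Kenig–Ponce–Vega [KPV] and de Bouard–Debussche [dBD]. Since [dBD] treats $\lambda=0$ and $f=0$, the appendix derives the proposition from three linear estimates for the Airy group. The proofs of Lemmas 2 and 3 do not use it.

## 3. The Lyapunov inequality

For $g\in H^1$ put

$$N(g)=1+\|g_x\|^2+\|g\|^4,\qquad V(g)=N(g)-\frac13\int g^3\,dx.$$

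Since $\|g\|_{L^\infty}^2\le\|g\|\,\|g_x\|$, we have

$$\int|g|^3\,dx\le\|g\|^{5/2}\|g_x\|^{1/2}\le N(g)^{7/8}\le N(g). \tag{2}$$

In particular, $\frac23N\le V\le\frac43N$.

**Lemma 2.** *A regular solution with initial value $u_0\in H^1$ satisfies*

$$\mathbb E\int_0^tN(u(s))\,ds\le C\,(N(u_0)+t)\qquad\text{for all }t\ge0.$$

*Proof.* The function $V$ is a continuous polynomial on $H^1$, with

$$V'(g)h=2(g_x,h_x)+4\|g\|^2(g,h)-(g^2,h),$$

$$\tfrac12V''(g)(h,h)=\|h_x\|^2+2\|g\|^2\|h\|^2+4(g,h)^2-(g,h^2).$$

It is conserved by the KdV flow. Hence Itô's formula, which we justify below, reads

$$dV(u)=G(u)\,dt+\sum_iV'(u)\phi_i\,d\beta_i, \tag{3}$$

where

$$G(g)=V'(g)(f-\lambda g)+\frac12\sum_iV''(g)(\phi_i,\phi_i).$$

Write $N=N(g)$. By (2),

$$V'(g)g=2\|g_x\|^2+4\|g\|^4-\int g^3\,dx\ge N-2.$$

Since $\|g\|\le N^{1/4}$ and $\|g_x\|\le N^{1/2}$, we also have

$$|V'(g)f|\le CN^{3/4},\qquad |V''(g)(h,h)|\le CN^{1/2}\|h\|_{H^1}^2.$$

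Therefore

$$G\le-\lambda N+CN^{3/4}\le C-\tfrac\lambda2N. \tag{4}$$

Let $\tau_k=\inf\{t:N(u(t))\ge k\}$. The stochastic integral in (3), stopped at $\tau_k$, is a martingale. Thus (4) gives

$$\mathbb E\,V(u(t\wedge\tau_k))+\frac\lambda2\,\mathbb E\int_0^{t\wedge\tau_k}N(u)\,ds\le V(u_0)+Ct. \tag{5}$$

The lemma follows on letting $k\to\infty$.

*Justification of (3).* Let $j_\varepsilon$ be a standard nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. Then $v=j_\varepsilon*u$ is an Itô process in $H^1$:

$$dv=(-v_{xxx}-vv_x+r-\lambda v+j_\varepsilon*f)\,dt+\sum_ij_\varepsilon*\phi_i\,d\beta_i,$$

where $r=vv_x-j_\varepsilon*(uu_x)$. Apply the Hilbert-space Itô formula [DZ] to $V(v)$. We have

$$V'(v)h=\big(4\|v\|^2v-(2v_{xx}+v^2),\,h\big). \tag{6}$$

This vanishes for $h=v_{xxx}+vv_x=\frac12(2v_{xx}+v^2)_x$. The commutator is

$$r(x)=\int j_\varepsilon(y)\,[v(x)-u(x-y)]\,u_x(x-y)\,dy,$$

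so $\|r\|\le2\varepsilon\|u_x\|_{L^\infty}\|u_x\|$.

By Plancherel's theorem, $\varepsilon\|v_{xx}\|\le C\|u_x\|$, and $\varepsilon\|v_{xx}\|\to0$ at each time as $\varepsilon\to0$. Hence, by (6), $V'(v)r\to0$ at almost every time. On $[0,t]$ it is bounded by a random constant times the integrable function $\|u_x\|_{L^\infty}$. So $\int_0^t|V'(v)r|\,ds\to0$ almost surely.

Finally, $v\to u$ in $C([0,t];H^1)$ almost surely, $j_\varepsilon*f\to f$ in $H^1$, and $\sum_i\|j_\varepsilon*\phi_i-\phi_i\|_{H^1}^2\to0$. All the remaining terms therefore converge in probability to those of (3). ∎

## 4. Stability in the weighted norm

**Lemma 3.** *Let $u$ and $v$ be solutions driven by the same noise, with $u$ regular. Almost surely, for all $t\ge0$ and $R\ge1$,*

$$e^{-A_u(t)}\,|v(t)-u(t)|_*^2\le R^2\,|v(0)-u(0)|_*^2+\frac CR\int_0^t\big(N(u)+N(v)\big)\,ds.$$

*Proof.* The noise cancels in $w=v-u$, which satisfies

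$$w_t+w_{xxx}=h,\qquad h=-ww_x-(uw)_x-\lambda w\in C([0,t];L^2).$$

Let $\rho(x)=(1+x^2/R^2)^{-1}$. Then

$$|\rho'|+|\rho'''|\le \frac CR,\qquad \frac1{1+x^2}\le\rho\le\frac{R^2}{1+x^2}.$$

Integration by parts gives

$$\frac d{dt}\int\rho w^2\,dx=\int\big(\rho'''w^2-3\rho'w_x^2+2\rho wh\big)\,dx. \tag{7}$$

To justify this for $w\in C([0,t];H^1)$, apply it to $j_\varepsilon*w$ and $j_\varepsilon*h$, integrate in time, and let $\varepsilon\to0$.

Substituting $h$ and integrating by parts again, we obtain

$$\frac d{dt}\int\rho w^2\,dx=-\int(2\lambda+u_x)\rho w^2\,dx+\int\Big[\rho'\big(uw^2+\tfrac23w^3-3w_x^2\big)+\rho'''w^2\Big]dx.$$

The cubic terms satisfy $|u|w^2+|w|^3\le C(|u|^3+|v|^3)$. So (2) gives

$$\frac d{dt}\int\rho w^2\,dx\le\|u_x\|_{L^\infty}\int\rho w^2\,dx+\frac CR\big(N(u)+N(v)\big).$$

Gronwall's inequality and the two-sided bound on $\rho$ finish the proof. ∎

The exponential factor involves only $u$. For this reason we will need no quantitative bound on $A_u$.

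## 5. Proof of the theorem

Let $X$ be the set $H^1$ with the norm $|\cdot|_*$. It is a separable metric space. Put $K_m=\{g:N(g)\le m\}$.

**Step 1: compactness.** A bounded sequence in $H^1$ has a subsequence that converges weakly in $H^1$ and locally uniformly. The subsequence is uniformly bounded and $(1+x^2)^{-1}$ is integrable, so it converges in $X$.

Both $N$ and the $H^1$ norm are weakly lower semicontinuous. Hence the sets $K_m$ and all closed $H^1$ balls are compact in $X$. In particular, $N$ is lower semicontinuous on $X$.

The spaces $X$ and $H^1$ have the same Borel sets. Indeed, the identity $H^1\to X$ is continuous, and every open subset of $H^1$ is a countable union of closed $H^1$ balls.

Define

$$\mu_n=\frac1n\int_0^nP_s(0,\cdot)\,ds,\qquad n\ge1.$$

By Lemma 2, $\int N\,d\mu_n\le C_0$ with $C_0$ independent of $n$. Thus $\mu_n(X\setminus K_m)\le C_0/m$, and $(\mu_n)$ is tight on $X$.

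By Prokhorov's theorem, whose direct half holds in any metric space [B, Theorem 5.1], a subsequence converges weakly on $X$ to a Borel probability measure $\mu$. Lower semicontinuity gives $\int N\,d\mu\le C_0$. This is the asserted moment bound, and it implies $\mu(X\setminus K_m)\le C_0/m$.

**Step 2: continuity.** Fix $t\ge0$ and a continuous function $F:X\to[-1,1]$. We claim that the restriction of $P_tF$ to each $K_m$ is continuous for $|\cdot|_*$.

Let $g_n,g\in K_m$ with $|g_n-g|_*\to0$, and let $u^n,u$ be the solutions with these initial values. Taking expectations in Lemma 3 and using Lemma 2, we get

$$\mathbb E\Big[e^{-A_u(t)}|u^n(t)-u(t)|_*^2\Big]\le R^2|g_n-g|_*^2+\frac{C(m+t)}R.$$

Letting $n\to\infty$ and then $R\to\infty$ shows that the left side tends to zero. The factor $e^{-A_u(t)}$ is almost surely positive and does not depend on $n$. Hence $u^n(t)\to u(t)$ in $X$ in probability, and $P_tF(g_n)\to P_tF(g)$.

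**Step 3: invariance.** By Tietze's theorem there is a continuous $F_m:X\to[-1,1]$ that equals $P_tF$ on $K_m$. For $\nu=\mu_n$ and for $\nu=\mu$,

$$\int|P_tF-F_m|\,d\nu\le\frac{2C_0}m.$$

Along the subsequence, $\int F_m\,d\mu_n\to\int F_m\,d\mu$ for every $m$. It follows that $\int P_tF\,d\mu_n\to\int P_tF\,d\mu$.

On the other hand, the semigroup property gives

$$\Big|\int(P_tF-F)\,d\mu_n\Big|=\frac1n\Big|\int_n^{n+t}P_sF(0)\,ds-\int_0^tP_sF(0)\,ds\Big|\le\frac{2t}n.$$

Therefore $\int P_tF\,d\mu=\int F\,d\mu$. Bounded continuous functions determine Borel probability measures on $X$, and $X$ has the same Borel sets as $H^1$. So $\mu$ is an invariant Borel probability measure on $H^1$. ∎

**Remark.** Given Proposition 1, Sections 3–5 use only that $\Phi$ is Hilbert–Schmidt into $H^1$. The $H^3$ hypothesis is used only for the stochastic convolution in the appendix.

## Appendix. Proof of Proposition 1

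This is the standard contraction argument, as in [dBD]. Let $U(t)=e^{-t\partial_x^3}$. We use the local smoothing, Strichartz and maximal function estimates of [KPV, Section 2]. With time norms taken over $[0,1]$, they give

$$\|\partial_xU(t)g\|_{L^\infty_xL^2_t}+\|U(t)g\|_{L^6_tL^\infty_x}\le C\|g\|,\qquad\|U(t)g\|_{L^2_xL^\infty_t}\le C\|g\|_{H^1}.$$

For a compact interval $I$, let $Y_I$ be the Banach space of those $u\in C(I;H^1)$ with finite norm

$$\|u\|_{Y_I}=\|u\|_{L^\infty_tH^1}+\|u_x\|_{L^6_tL^\infty_x}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}.$$

Let $I=[a,a+\delta]$ with $\delta\le1$. The linear estimates and Minkowski's inequality give

$$\Big\|U(t-a)g+\int_a^tU(t-s)h(s)\,ds\Big\|_{Y_I}\le C\big(\|g\|_{H^1}+\delta^{1/2}\|h\|_{L^2_tH^1}\big). \tag{8}$$

Hölder's inequality gives

$$\begin{aligned}\|uv_x\|_{L^2_tH^1}&\le\big(\|u\|_{L^2_tL^\infty_x}+\|u_x\|_{L^2_tL^\infty_x}\big)\|v_x\|_{L^\infty_tL^2_x}+\|u\|_{L^2_xL^\infty_t}\|v_{xx}\|_{L^\infty_xL^2_t}\\&\le C\|u\|_{Y_I}\|v\|_{Y_I}.\end{aligned} \tag{9}$$

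**The stochastic convolution.** Let $Z(t)=U(t)\int_0^tU(-s)\,dB(s)$. We claim that $Z\in Y_{[0,T]}$ almost surely for every $T$. The process $Z$ has continuous $H^3$ paths, which controls the first three terms of the norm. For the fourth, the identity $Z(t)=B(t)-\int_0^tZ_{xxx}\,ds$ gives

$$\|Z\|_{L^2_xL^\infty_t}\le\|B\|_{L^2_xL^\infty_t}+T\|Z\|_{L^\infty_tH^3}.$$

Doob's inequality at each $x$ gives $\mathbb E\|B\|^2_{L^2_xL^\infty_t}\le4T\sum_i\|\phi_i\|^2$, which proves the claim.

**Local existence and uniqueness.** Fix such a path of $Z$. On $I\subset[0,T]$, equation (1) with $u(a)=g$ is equivalent to

$$u(t)=U(t-a)(g-Z(a))+Z(t)+\int_a^tU(t-s)(f-\lambda u-uu_x)\,ds.$$

Let $L=C(1+\|g\|_{H^1}+\|Z\|_{Y_{[0,T]}})$ with $C$ large. By (8) and (9), the right side is a contraction of the ball of radius $L$ in $Y_I$ once $\delta^{1/2}(\lambda+L)$ is small enough.

Iterating gives a solution on a maximal interval $[0,\tau)$. It has $A_u(t)<\infty$ for $t<\tau$, and if $\tau<\infty$ then $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow\tau$.

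The proof of Lemma 3 is pathwise and local in time. Letting $R\to\infty$ there shows that any solution with the same initial value agrees with $u$ on $[0,\tau)$.

By the Picard construction with $T=t$, the value $u(t)$ is a jointly measurable function of $u_0$ and $B|_{[0,t]}$, where we assign a cemetery value if $t\ge\tau$. In particular, $u$ is adapted.

**Global existence.** The proof of (5) involves $u$ only on $[0,t\wedge\tau_k]\subset[0,\tau)$, so it applies to the maximal solution. Since $V\ge\frac23N$, it gives

$$\tfrac23k\,\mathbb P(\tau\le t)\le\tfrac23k\,\mathbb P(\tau_k\le t)\le V(u_0)+Ct.$$

Letting $k\to\infty$ shows that $\tau=\infty$ almost surely.

**The Markov property.** By uniqueness, $u(s+\cdot)$ is the solution with initial value $u(s)$ and noise $B(s+\cdot)-B(s)$. This noise has the law of $B$ and is independent of the past up to time $s$. Together with joint measurability, this gives the Markov property and $P_{s+t}=P_sP_t$. ∎
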